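# Middle convolution and the tails of Toda CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blocks of $A_{N-1}$ Toda CFT that describe quiver tails contain instanton sums of gauge groups smaller than $SU(N)$. We show that this reflects a general symmetry. For arbitrary semi-degenerate punctures on the sphere with generic masses, we construct an isomorphism between the spaces of $W_N$ and $W_{N'}$ blocks, where $N'$ and the new punctures are given by Katz's middle convolution. When the new intermediate states are generic, it gives an identity between the usual series, with an explicit prefactor. The simplest case proves a conjecture of Drukker and Passerini. We also derive the exact fusion rules of a general tail and match its block with the instanton sum to all orders.

## 1. Introduction

The AGT relation [1,2] computes the instanton partition function of an $\mathcal N=2$ quiver with $SU(N)$ nodes as a conformal block of $A_{N-1}$ Toda CFT. A conformal linear quiver may end in a tail of smaller nodes [3], which is represented by a semi-degenerate puncture [4]. Drukker and Passerini [6], building on [5], proposed which intermediate states carry the Coulomb branch parameters of the tail. They tested this on the one-loop factor of the simple tail. For $SU(2)\times SU(3)$ they also found that a $W_3$ block agrees at level one with a Liouville block, up to a power of $1-q$, and conjectured that it does so to all orders.

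The one-loop comparison was later extended to general tails [7]. The instanton part was proved for quivers with equal ranks [8,9], and [10] gives a recent derivation of the four-point case from screening integrals. All these results need a simple puncture at every vertex. Identities between different sets of external states are known in special cases, such as the Regge–Okamoto symmetry of the Virasoro four-point block [11] and relations among Toda Coulomb integrals [12].

We show that the coincidence found in [6] is one case of a symmetry that needs neither simple punctures nor a Lagrangian. Some of its instances are:

| Block | Equivalent block |
|---|---|
| $W_3$, three simple punctures and one full | Virasoro, four points |
| $W_N$, $N+2$ simple punctures | Virasoro, $N+2$ points |
| $W_6$, four punctures $[4,1,1]$ | Virasoro, four points |

The rule for changing the rank is Katz's middle convolution [13], in the form Oshima gave it for scalar Fuchsian operators [14]. It was applied to the differential equations of degenerate fields in [15], and it corresponds to dualities of star-shaped quivers [16]. What is new here is that it acts on the full system of W-algebra Ward identities at finite central charge. Our tool is the Miura operator of complex order and its coproduct [17,18].

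Section 2 states the results and Section 3 works out $SU(2)\times SU(3)$. The isomorphism is constructed in Section 4, and Section 5 follows the intermediate states through it. Section 6 treats general tails and the other entries of the table. We discuss open points in Section 7.

## 2. Semi-degenerate punctures and the change of rank

### 2.1 The Miura operator

Let $Q=b+1/b\neq0$ and $\kappa=-Q^{-2}$. Take $N$ currents with $J_a(x)J_c(y)\sim\kappa\,\delta_{ac}/(x-y)^2$, whose indices we call colours, and set
$$
L=(\partial+J_1)\cdots(\partial+J_N)=\sum_jU_j\,\partial^{N-j}. \tag{2.1}
$$
The $U_j$ generate an algebra $W_N$, the product of the Toda chiral algebra and the free boson $U_1$ [19]. Its stress tensor is
$$
T=\kappa^{-1}\Big(\tfrac12(U_1U_1)+\tfrac{N-1}2\,\partial U_1-U_2\Big). \tag{2.2}
$$
A primary $v$ at $x=0$ is characterized by
$$
L(x)\,x^s\,v=\big(\chi(s)\,v+O(x)\big)\,x^{s-N},\qquad \chi(s)=\prod_a(s-\lambda_a). \tag{2.3}
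$$
We call the $\lambda_a$ its exponents. Its Toda momentum is $\alpha=Q\rho+\gamma$, where $\gamma$ is the traceless part of $Q\lambda$, and its Toda dimension is $\frac12(Q^2\rho^2-\gamma^2)$. The state is *neutral* under $U_1$ if $\sum\lambda_a=N(N-1)/2$.

### 2.2 Semi-degenerate states and their blocks

As in [4,6], the components of $\gamma$ are grouped into columns. The column $(n,\beta)$, of height $n$ and centre $\beta$, consists of $\beta+(2j-n-1)Q/2$ for $j=1,\dots,n$. In a neutral state its exponents are $\theta,\dots,\theta+n-1$, with $\theta=\beta/Q+(N-n)/2$.

The null conditions of a column can be written as
$$
L(x)\,v\ \text{ maps }\ x^\theta\,\mathbb C[[x]]\ \text{ into }\ x^{\theta+n-N}\,\mathbb C[[x]], \tag{2.4}
$$
with coefficients in the module. To see that this holds in the irreducible module, assign the column to the last $n$ factors of (2.1). On the Fock vacuum these preserve $x^\theta\mathbb C[[x]]$, and the others lower the power by at most $N-n$. Conversely, (2.4) contains the $n-1$ level-one null vectors of [4]. For generic centres and $b^2\notin\mathbb Q$ these generate all null vectors [20].

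Place neutral primaries at finite points $z_p$. A *block* is a system of correlators $\langle\mathcal O\rangle$, where $\mathcal O$ is any product of fields of $W_N$. The correlators are rational, obey the operator product expansion, and have poles only at coinciding points and at the $z_p$. For every $\mathcal O$, the operator $\langle L(x)\mathcal O\rangle$ must satisfy (2.3) and (2.4) at each puncture and be regular at infinity. This is the usual definition by Ward identities [21].

A family of blocks is *flat* if
$$
\partial_{z_p}\langle\mathcal O\rangle=\operatorname{Res}_{x=z_p}\langle T(x)\mathcal O\rangle .
$$
We write $G=\langle1\rangle$ for the correlator of the primaries. One puncture may be moved to infinity, and a bra of momentum $\gamma$ is a puncture of momentum $-\gamma$.

### 2.3 The convolution

The question we address is:

> *When do Toda theories of different rank have the same blocks, and how are their external and intermediate states related?*

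Mark one column $(m_p,\beta_p)$ at each puncture. We allow an empty column, $m_p=0$, with arbitrary $\beta_p$. Define
$$
d_p=N-m_p,\qquad N'=\sum_pd_p-N,\qquad m'_p=N'-d_p,\qquad B=\sum_p\beta_p. \tag{2.5}
$$
The new puncture is obtained by replacing the marked column with $(m_p',\beta_p-B)$, keeping the others, and removing the trace. Writing $\beta_{p,i}$ for the centres of the unmarked columns, we assume
$$
B,\quad \beta_{p,i}-\beta_p,\quad \beta_{p,i}-\beta_p+B\ \notin\ \tfrac Q2\,\mathbb Z. \tag{2.6}
$$

**Theorem 1.** *If some $m'_p$ is negative, there are no nonzero blocks. Otherwise the space of $W_N$ blocks is isomorphic to the space of $W_{N'}$ blocks with the new punctures. The isomorphism sends flat families to flat families, and*
$$
G'=\prod_{p<r}(z_p-z_r)^{-E_{pr}}\;G, \tag{2.7}
$$
$$
E_{pr}=\frac{Q^2}4(N'-N)\,d_pd_r+\frac{N(N'-N)\beta_p\beta_r+NB(\beta_pd_r+\beta_rd_p)-B^2d_pd_r}{N'}. \tag{2.8}
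$$

To compare the usual series we also need the intermediate states. A *comb block* is a matrix element
$$
\langle v_\infty|V_{k+1}(z_{k+1})\cdots V_1(z_1)|v_0\rangle
$$
of chiral vertex operators between irreducible modules, with nonzero leading term. Let $F$ be its Toda part, normalized as a series in $q_l=z_l/z_{l+1}$ beginning with 1.

A channel separates the inner punctures $S$ from the outer ones $\bar S$. A subscript $S$ will denote a sum over $S$. The rule for the momentum in this channel is to adjoin the columns
$$
(d_S-N,\ \beta_S)\qquad\text{and}\qquad(d_{\bar S}-N,\ -\beta_{\bar S}), \tag{2.9}
$$
and remove the trace. Adjoining a column of height $-n$ means deleting one of height $n$.

**Theorem 2.** *Consider comb blocks whose momenta and marked centres are affine functions of free parameters, with coefficients in $\mathbb Q(Q)$. Apply Theorem 1 once or several times. Suppose that in each channel the $N'-1$ successive differences of the components of the final momentum are independent. Then for generic parameters the result is a comb block of $W_{N'}$ with these momenta, and*
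$$
F=\prod_{1\le p<r\le k+1}(1-z_p/z_r)^{E_{pr}}\;F', \tag{2.10}
$$
*with $E_{pr}$ summed over the steps.*

Theorem 1 also gives a classification. Suppose the column heights $n_{p,i}$ have no common divisor and the masses are generic. Mark the tallest columns and repeat for as long as the rank decreases. Condition (2.6) holds at each step, since its entries are nonzero linear forms in masses that remain generic. The process ends with no blocks, at $N=1$, or at a *basic* type, one with $N'\ge N$. It preserves the expected Coulomb branch dimension
$$
\delta=1-N^2+\tfrac12\sum_p\Big(N^2-\sum_in_{p,i}^2\Big).
$$
For each $\delta$ there are finitely many basic types, four for $\delta=1$ and thirteen for $\delta=2$ [22]. So for fixed $\delta$, these spaces of blocks reduce, for all $N$ at once, to a finite list.

## 3. The case of $SU(2)\times SU(3)$

The block studied in [6] has three simple punctures at $0,q,1$ and a full one at infinity. Mark the three columns of height two and one component of the full puncture. In the notation of [6] the marked centres are
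$$
(\beta_0,\beta_1,\beta_2,\beta_3)=(-\beta^{(0)},\mu_1,\mu_2,\gamma^{(2)}_3).
$$
Then $d=(1,1,1,2)$ and $N'=2$.

The intermediate momentum has two components differing by $2\gamma^{(1)}_1$, and a third frozen at $\beta_S=\mu_1-\beta^{(0)}=-\beta^{(1)}$. Since $d_S=2$ and $d_{\bar S}=3$, the rule (2.9) deletes exactly the frozen one. Theorem 2 gives
$$
F^{W_3}(q)=(1-q)^{E}\,F^{\rm Vir}(q),\qquad E=-\frac{Q^2}4+\frac{3B(\mu_1+\mu_2)-3\mu_1\mu_2-B^2}2. \tag{3.1}
$$
The Liouville dimensions are $Q^2/4-P^2$, with $P=\gamma_1^{(1)}$ in the channel and
$$
P_p=\tfrac12(B-3\beta_p)\quad(p=0,1,2),\qquad P_3=\tfrac12\big(\gamma^{(2)}_1-\gamma^{(2)}_2\big).
$$

As a check, the first-order coefficient of the right side of (3.1) is
$$
\frac{(\Delta+\Delta_1-\Delta_0)(\Delta+\Delta_2-\Delta_3)}{2\Delta}-E
=-6\,\frac{(\beta^{(0)}-\frac12\beta^{(1)})\prod_i(\gamma_i^{(2)}+\mu_2+\frac12\beta^{(1)})}{Q^2-4(\gamma_1^{(1)})^2}+D,
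$$
$$
D=\tfrac14\sum_i(\gamma^{(2)}_i)^2-\tfrac12(\gamma_1^{(1)})^2+\tfrac34\Big((\beta^{(0)})^2-2\mu_1^2-2\mu_2^2+\beta^{(0)}(\mu_1+\mu_2)+\mu_1\mu_2\Big)+\tfrac38Q^2 .
$$
This is the expression found in [6] from the $W_3$ Shapovalov matrix.

By [8], $F^{\rm Vir}$ is the $SU(2)$ instanton sum times a power of $1-q$. The same is therefore true of $F^{W_3}$, and the power is fixed by the first order. This proves the conjecture of [6].

## 4. Convolution of blocks

### 4.1 W-algebras of complex rank

For each complex $\nu$ there is a vertex algebra $W[\nu]$, freely generated by $U_1,U_2,\dots$, with structure constants polynomial in $\nu$ [17,18]. Its Miura operator is the pseudo-differential operator $L=\sum_{j\ge0}U_j\partial^{\nu-j}$, with $U_0=1$. We use four properties, derived in the appendix.

- **(a)** For an integer $\nu=N\ge0$, setting $U_j=0$ for $j>N$ gives $W_N$.
- **(b)** The product of independent Miura operators of ranks $\nu_1$ and $\nu_2$ is a Miura operator of rank $\nu_1+\nu_2$.
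- **(c)** For a function $f$, the *twist* $f^{-1}Lf$ is a Miura operator of the same rank. For $\nu\ne0$ the twist acts only on the free boson.
- **(d)** The singular terms of $U_j(x)U_k(y)$ are combinations of $(\partial^rU_l\,\partial^sU_m)$ with $l\ge m$ and $m<\min(j,k)$. If $\nu=N$ and $j>N$, only $l>N$ occurs.

Let $R_\nu$ denote the Miura operator of $W[\nu]$ evaluated in vacuum correlators.

We say that an operator $P$ has *type* $(h\to h')$ if $x^{-h'}Px^h$ has regular coefficients at $w=0$ in the coordinate $w=-1/x$. Here $\partial_w^\nu=x^{\nu+1}\partial_x^\nu x^{\nu-1}$. Types compose under multiplication.

Under (2.2), the factor $\partial+J_a$ transforms as a map from densities of weight $\frac{N+1}2-a$ to densities of one weight higher. Regularity at infinity therefore means that $\langle L(x)\mathcal O\rangle$ has type $(N-1\to-N-1)$. By polynomiality in $\nu$, the operator $R_\nu$ has type $(\nu-1\to-\nu-1)$.

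### 4.2 The transform

Set
$$
\theta_p=\frac{d_p}2+\frac{\beta_p}Q,\qquad\bar\theta_p=\frac{d_p}2-\frac{\beta_p}Q,\qquad
\sigma=\frac{N'-N}2-\frac BQ,\qquad\tau=\frac{N'-N}2+\frac BQ,
$$
$$
g=\prod_p(x-z_p)^{\theta_p},\qquad \bar g=\prod_p(x-z_p)^{\bar\theta_p}.
$$
Then $\sum\theta_p=\tau+N$ and $\sum\bar\theta_p=\sigma+N$. By (2.6), neither $\sigma$ nor $\tau$ is an integer.

Given a block with Miura operator $L$, define $L'$ by
$$
\boxed{\;g\,L'\,\bar g=R_\sigma\;\bar g\,L\,g\;R_\tau\;} \tag{4.1}
$$
where the three factors are independent. This is a product of three twisted Miura operators,
$$
L'=(g^{-1}R_\sigma\, g)\,\big((g/\bar g)^{-1}L\,(g/\bar g)\big)\,(\bar g\,R_\tau\,\bar g^{-1}). \tag{4.2}
$$
By (b) and (c), it defines a system of correlators of $W[N']$.

Each $\langle L'(x)\mathcal O\rangle$ is a finite sum of products of one correlator from each factor. So any property of the three factors that is linear in each of them can be used inside correlators. Three facts follow.

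First, the transform is invertible. The product $R_{-\sigma}R_\sigma$ has the vacuum correlators of $W[0]$, so it equals 1 by (a), and likewise for $\tau$. The inverse is (4.1) with $(g,\bar g,\sigma,\tau)$ replaced by $(\bar g,g,-\sigma,-\tau)$.

Second, the types of the factors match. Reading the right side of (4.1) from the right gives
$$
\tau-1\ \to\ -\tau-1\ \to\ N-1\ \to\ -N-1\ \to\ \sigma-1\ \to\ -\sigma-1 .
$$
Thus $gL'\bar g$ has type $(\tau-1\to-\sigma-1)$, and $L'$ has type $(N'-1\to-N'-1)$.

Third, condition (2.4) for the marked column says that $\bar gLg$ preserves power series at $z_p$. It is a differential operator, so its coefficients are regular there. The coefficients of $R_\sigma$ and $R_\tau$ are regular too, and hence so are those of $gL'\bar g$.

### 4.3 Truncation

Let $L'_-$ be the part of $L'$ with negative powers of $\partial$, which contains the $U_j$ with $j>N'$. We claim that
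$$
\langle L'_-(x)\,\mathcal O\rangle=0 \tag{4.3}
$$
for every product $\mathcal O$ of generators. We use induction on the total spin of $\mathcal O$.

By (d), a pole of this correlator at an insertion point is a Laurent coefficient of a correlator containing some $U_l$ with $l>N'$ and a product of smaller total spin. It vanishes by induction. There are no poles at the punctures either, once we multiply by $g$ and $\bar g$. So
$$
C=\langle gL'_-\bar g\;\mathcal O\rangle=\sum_{j\ge1}c_j(x)\,\partial^{-j}
$$
has polynomial coefficients. Taking the negative part commutes with multiplication by functions and with changes of coordinate. Hence $C$ has type $(\tau-1\to-\sigma-1)$.

Represent $C$ by its kernel $K(x,y)\,dy$, where
$$
K(x,y)=\sum_jc_j(x)\,\frac{(x-y)^{j-1}}{(j-1)!}.
$$
The type of $C$ says that $x^{\sigma+1}y^{\tau+1}K$ is a power series in $1/x$ and $1/x-1/y$.

Put $y=x(1+t)$. The coefficient of $x^r$ in $K$ is a polynomial $k_r(t)$. The condition at infinity requires $(1+t)^{\tau+1}k_r(t)$ to be a polynomial in $t/(1+t)$. Since $\tau\notin\mathbb Z$, this forces $k_r=0$, and (4.3) follows.

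If $N'<0$, then $L'_-=L'$ and all correlators vanish. Otherwise, by (a), they are correlators of $W_{N'}$.

### 4.4 The new punctures

Put the puncture at $x=0$ and drop the index $p$. With $A=x^{\bar\theta}Lx^\theta$ and $A'=x^\theta L'x^{\bar\theta}$, equation (4.1) reads
$$
A'=P_\sigma\,A\,P_\tau .
$$
Here $P_\sigma$ and $P_\tau$ are $R_\sigma$ and $R_\tau$ multiplied by invertible power series. They have regular coefficients, and their leading coefficients are inverse to each other.

Operators with regular coefficients act on formal symbols $e_s$ by
$$
x\,e_s=(s+1)\,e_{s+1},\qquad \partial^\nu e_s=e_{s-\nu}.
$$
Let $\mathcal E_s$ be the space of series in $e_s,e_{s+1},\dots$. For $s\notin\mathbb Z$, the identification $e_s=x^s/\Gamma(s+1)$ turns $\mathcal E_s$ into $x^s\mathbb C[[x]]$. The operator $P_\nu$ maps $\mathcal E_s$ into $\mathcal E_{s-\nu}$.

Write $s^{\underline\nu}=\Gamma(s+1)/\Gamma(s+1-\nu)$. Equation (2.3) becomes
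$$
Ae_s=\varphi(s)\,e_{s-m}+\cdots,\qquad \varphi(s)=\chi(s+\theta)/s^{\underline m}.
$$
The roots of the polynomial $\varphi$ are the unmarked exponents minus $\theta$. Since $m'=m+\sigma+\tau$, we get $A'e_s=\varphi(s-\tau)\,e_{s-m'}+\cdots$. So $L'$ satisfies (2.3) with
$$
\chi'(s+\bar\theta)=s^{\underline{m'}}\;\varphi(s-\tau). \tag{4.4}
$$

By (2.6), $\varphi(s-\tau)$ has no integer root. If $m'<0$, the right side of (4.4) therefore has a pole at $s=-1$. But $\chi'(s)\langle\mathcal O\rangle$ must be a polynomial, because $L'$ is a differential operator. So all new correlators vanish, and by invertibility the original block is zero.

If $m'\ge0$, then (4.4) exhibits a column of height $m'$ starting at $\bar\theta$. Its null condition says that $A'$ preserves $\mathbb C[[x]]$. This holds because $A'$ is a differential operator with regular coefficients.

Now take an unmarked column of height $n$ starting at $\theta+t$. By (2.6), neither $t$ nor $t+\tau$ is an integer. Its null condition is $A\,\mathcal E_t\subset\mathcal E_{t+n-m}$, which implies
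$$
A'\,\mathcal E_{t+\tau}\subset\mathcal E_{t+\tau+n-m'} .
$$
This is the null condition of a column of height $n$ starting at $\bar\theta+t+\tau$. Relative to the marked column, its centre has moved by $Q\tau-Q(m'-m)/2=B$, as claimed.

The $U_1$ charges of the new punctures sum to zero, so a final twist makes them neutral. The new data have $B'=-B$ and again satisfy (2.6). The same arguments thus apply to the inverse transform, and the map is an isomorphism.

### 4.5 Dependence on the positions

For a product of two Miura operators, (2.2) gives
$$
T=T^{(1)}+T^{(2)}+\tfrac1{2\kappa}\,\partial\big(\nu_2U_1^{(1)}-\nu_1U_1^{(2)}\big).
$$
The last term has no residue, so a product of flat families is flat.

Twisting a neutral family of rank $\nu$ by $\prod(x-z_p)^{c_p}$ gives the free boson charges $\nu c_p$. It stays flat once we include the free boson correlator $\prod(z_p-z_r)^{\nu c_pc_r/\kappa}$. The three factors in (4.2) have
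$$
(\nu_i,c^i_p)=(\sigma,\theta_p),\qquad(N,\theta_p-\bar\theta_p),\qquad(\tau,-\bar\theta_p).
$$
Including the final twist, the total exponent of $z_p-z_r$ is
$$
\frac1\kappa\Big[\sum_i\nu_ic_p^ic_r^i-\frac1{N'}\sum_i\nu_ic_p^i\sum_j\nu_jc^j_r\Big]
=\frac{N\sigma\,\bar\theta_p\bar\theta_r+N\tau\,\theta_p\theta_r+\sigma\tau\,d_pd_r}{\kappa N'}=-E_{pr}.
$$
Normalizing the isomorphism by this factor completes the proof of Theorem 1.

## 5. Intermediate states

### 5.1 The transformed channel

By the usual sewing argument, a comb block is a block whose coefficients are formal series in the $q_l$. Section 4 is algebraic, so it applies. Equation (4.1) is Möbius covariant, and we may keep the last puncture at infinity by omitting its factor from $g$ and $\bar g$.

Each twisted factor in (4.2) is itself a comb, since the twist only inserts free boson vertex operators. So the transformed block is a comb in which each channel carries a tensor product $\mathcal T$. Its factors are the original module and twisted vacuum modules of the algebras $W[\nu]$, two for each step.

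The top level of $\mathcal T$ is one-dimensional. In the channel $g$ behaves as $x^{\theta_S}$, and on the vacuum $R_\nu x^s=s^{\underline\nu}x^{s-\nu}+\cdots$. After one step the top vector therefore has
$$
\chi'(s)=(s-\bar\theta_S)^{\underline\tau}\,(s-\theta_{\bar S})^{\underline\sigma}\;\chi(s-\tau+\theta_S-\bar\theta_S).
$$
Pairing the Gamma functions the other way turns the first two factors into
$$
(s-\theta_{\bar S})^{\underline{d_S-N}}\;(s-\bar\theta_S)^{\underline{d_{\bar S}-N}}.
$$
Reading off the centres gives the rule (2.9).

Take the vectors of $\mathcal T$ obtained from the initial ket by modes of the vertex operators and of $L'$. Divide by those annihilated by all covectors obtained in the same way from the final bra. Call the quotient $\mathcal M$.

By (4.3), $\mathcal M$ is a $W_{N'}$ module. It contains the top vector, because the leading term of the block is nonzero. The vertex operators descend to these quotients and satisfy the conditions of Section 4.4.

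It remains to show that $\mathcal M$ is irreducible. If it were not, some subquotient would be generated by a primary at a level $n>0$. We exclude this by looking at the spectrum of one operator.

### 5.2 Absence of further primaries

With $\vartheta=x\partial$, write $x^\nu L=\sum_j\hat U_j\,\vartheta^{\nu-j}$. For free fields this is $\prod_a(\vartheta+j_a)$, where $j_a=\sum_n j_{a,n}x^{-n}$ and $j_{a,0}=-\lambda_a$. We use the Benjamin–Ono Hamiltonian of [8,9], in the form
$$
H=\Big[\hat U_3-{:}\hat U_1\hat U_2{:}+\tfrac13{:}\hat U_1^3{:}\Big]_0-\sum_{n>0}n\,\hat U_{1,-n}\hat U_{1,n}.
$$
The colons put negative modes of $\hat U_1$ on the left and the others on the right. This is defined for every $\nu$. Expanding the Miura product gives
$$
H=\sum_a\Big(\tfrac13[{:}j_a^3{:}]_0-\sum_{n>0}n\,j_{a,-n}j_{a,n}\Big)-2\sum_{a<c}\sum_{n>0}n\,j_{c,-n}j_{a,n}. \tag{5.1}
$$
Let $H_0$ be its value on the top vector.

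Let $\mathbb K$ be the algebraic closure of $\mathbb Q(Q)$. Take the free parameters $t$ algebraically independent over $\mathbb K$, and let $\Lambda$ be the space of affine functions of $t$ over $\mathbb K$.

**The eigenvalues of $H-H_0$ on $\mathcal T$ lie in $\Lambda$.** The last term of (5.1) moves quanta only to higher colours, so it is triangular. On a Fock module, with level $\ell_a$ in colour $a$, the eigenvalues are $-2\kappa\sum_a\ell_a\lambda_a$ plus elements of $\mathbb K$. This covers the original module, which is a subquotient of a Fock module.

Next consider level $\ell$ of the vacuum module with $\nu=N\ge\ell$, where $\lambda_a=N-a$. Setting the colours $a>\ell$ to zero is injective on this level, by the appendix, and it intertwines $H-H_0$. So $H-H_0+2\kappa\ell N$ is annihilated by a polynomial over $\mathbb K$ that does not depend on $N$. By polynomiality, the same holds with $N$ replaced by any $\nu$.

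Finally, (5.1) shows that a shift of all exponents by $\theta$ adds $-2\kappa\theta\ell$ to $H-H_0$. It also shows that on a tensor product $H$ is the sum of shifted operators on the factors plus a triangular term. Both identities are polynomial in the ranks, and the claim follows.

**The exponents of a primary subquotient lie in $\Lambda$.** Put $K=-(H-H_0+\kappa)/2\kappa$. On level one of a Fock module, (5.1) gives
$$
K\,j_{a,-1}v=\lambda_a\,j_{a,-1}v+\sum_{c>a}j_{c,-1}v .
$$
Summing the geometric series,
$$
\hat U_{1,1}\,(s-K)^{-1}\,\hat U_{1,-1}\,v=\kappa\Big(\frac{\chi(s+1)}{\chi(s)}-1\Big)v .
$$
This expectation value depends only on the exponents, so it is valid in every highest weight module. In each class of exponents modulo $\mathbb Z$, the largest one is a pole of the right side, and hence an eigenvalue of $K$. For a subquotient of $\mathcal T$, these eigenvalues are in $\Lambda$ by the previous step.

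**Conclusion.** Let $\gamma'$ be the top momentum and $\gamma''$ that of a primary subquotient at level $n$. Both have the same $U_1$ charge, so $\gamma''^2=\gamma'^2-2n$.

By the hypothesis of Theorem 2, after a translation of $t$ we can write $\gamma'=Ct$, where $C$ maps onto the traceless vectors. Write $\gamma''=At+c$. The quadratic terms give $A^TA=C^TC$, which has rank $N'-1$, so $A$ is also onto. The linear terms give $A^Tc=0$, so $c=0$. The constant term then gives $n=0$.

Thus $\mathcal M$ is irreducible in every channel, and (2.10) follows from (2.7). This proves Theorem 2.

## 6. Quiver tails in Toda CFT

From now on $b^2\notin\mathbb Q$ and the masses are generic.

### 6.1 Fusion rules

Twist so that the long column of a simple puncture starts at the exponent 0. Its null condition then says that $L$ has at most a simple pole there. Between any two Verma modules there is a unique such vertex operator $V$ with $\langle v_+|V(1)|v_-\rangle=1$, and its matrix elements are polynomial in the exponents [2,9,12].

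The operator $(1-x)x^N\langle v_+|L(x)V(1)|v_-\rangle$ is linear in $x$ when written in terms of $\vartheta$. Its limits at zero and infinity fix it to be
$$
\chi_-(\vartheta)-x\,\chi_+(\vartheta). \tag{6.1}
$$

**Fusion rule.** *Suppose $v_-$ has the column $\theta,\dots,\theta+n-1$. Its null vectors decouple from $V$ if and only if $v_+$ has the exponents $\theta,\dots,\theta+n-2$. In that case the null vectors of this shorter column decouple too.*

For necessity, apply (6.1) to $x^{\theta+j}$ with $0\le j\le n-2$. Condition (2.4) forces $\chi_+(\theta+j)=0$.

For sufficiency, consider
$$
L=\tilde L\;x^\theta R_{n-1}\,x^{-\theta}, \tag{6.2}
$$
where $\tilde L$ belongs to a simple vertex of rank $N-n+1$ and
$$
\chi_\pm(s)=\tilde\chi_\pm(s-n+1)\,(s-\theta)^{\underline{n-1}} .
$$
This operator has a simple pole at $x=1$ and the right exponents, so by uniqueness it describes $V$. Its second factor preserves $x^\theta\mathbb C[[x]]$. The first maps this space into $x^{\theta+n-N}\mathbb C[[x]]$, because $\tilde\chi_-(\theta)=0$. This is (2.4). At infinity, the second factor gives the null conditions of the shorter column, as in Section 2.2.

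For neutral states and a simple puncture with long column $(N-1,\mu)$, the rule reads $(n,\beta)\to(n-1,\beta+\mu)$. The map $x\to1/x$ gives the same statement with bra and ket exchanged.

Starting from columns of heights $n_i$, after $l$ fusions the number of free components is $N_l=\sum_i\min(n_i,l)$. These are the states proposed in [6]. In particular there are no extra states, a possibility left open there.

### 6.2 The instanton sum

For partitions $Y,W$ define
$$
\mathsf N_{Y,W}(u)=\prod_{s\in Y}\Big(u-b\,\mathrm{leg}_W(s)+\tfrac{\mathrm{arm}_Y(s)+1}b\Big)\prod_{s\in W}\Big(u+b\,(\mathrm{leg}_Y(s)+1)-\tfrac{\mathrm{arm}_W(s)}b\Big).
$$
Let $\lambda^{(l)}$, for $l=0,\dots,k+1$, be the exponents along a comb of simple punctures, twisted as above. Set
$$
a^{(l)}=-Q\lambda^{(l)},\qquad w_l=\sum_i\big(a_i^{(l)}-a_i^{(l-1)}\big),\qquad
Z_{l,l'}=\prod_{i,j}\mathsf N_{Y^{(l)}_i,Y^{(l')}_j}\big(a_i^{(l)}-a_j^{(l')}\big),
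$$
with $Y^{(0)}$ and $Y^{(k+1)}$ empty. For generic exponents, the theorem of [8,9] states in these conventions that
$$
\prod_{l<l'}(1-z_l/z_{l'})^{w_l(NQ-w_{l'})/N}\,F=\sum_{Y}Z_{0,1}\prod_{l=1}^kq_l^{|Y^{(l)}|}\,\frac{Z_{l,l+1}}{Z_{l,l}}. \tag{6.3}
$$

For a tail, take $k\ge\max n_i$. The vector $a^{(l)}$ has the frozen components $\hat a_i-jQ$, $0\le j<n_i-l$, and $N_l$ free ones. Let $Z^{\rm free}_{l,l'}$ contain only the free components.

**Theorem 3.** *For every tail, the left side of (6.3), computed with irreducible modules, equals*
$$
\sum_Y\ \prod_{l=1}^k\big((-1)^{N_{l+1}-N_l}q_l\big)^{|Y^{(l)}|}\,\frac{Z^{\rm free}_{l,l+1}}{Z^{\rm free}_{l,l}}\ \prod_i\prod_{j=1}^{N_{n_i}}\mathsf N_{\emptyset,Y_j^{(n_i)}}\big(\hat a_i-a_j^{(n_i)}\big). \tag{6.4}
$$

This is the instanton sum of the quiver with ranks $N_l$, with one fundamental at node $n_i$ for each column. It is the expected Higgsing limit of (6.3). The point to be settled is that the Shapovalov matrices degenerate in this limit.

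Deform $a^{(0)}$ to generic values, keeping each frozen component equal to the corresponding component of $a^{(0)}$. Equation (6.3) still applies, and we take the limit on both sides.

**The instanton side.** For a box in row $i$ and column $j$ let $c=(i-1)b+(j-1)/b$. Then
$$
\mathsf N_{\emptyset,Y}(u)=\prod(u-c),\qquad \mathsf N_{Y,\emptyset}(u)=\prod(u+Q+c).
$$
Since $\mathsf N_{\emptyset,Y}(0)=0$ unless $Y$ is empty, all frozen diagrams are empty, by induction on $l$.

Take a box in a free diagram at node $l$, and put $y=a_j^{(l)}+c-\hat a_i$ and $r=n_i-l$. For $r\ge1$, the frozen components of column $i$ contribute in the limit
$$
\frac{\prod_{h=0}^{r}(-y-hQ)\ \prod_{h=1}^{r-1}(y+hQ)}{\prod_{h=0}^{r-1}(-y-hQ)\ \prod_{h=1}^{r}(y+hQ)}=-1 .
$$
For $r=0$ they contribute $-y$, and for $r<0$ nothing. There are $N_{l+1}-N_l$ columns with $r\ge1$, so we obtain (6.4).

**The Toda side.** Let $\xi_l=V_l\cdots V_1v_0$. Split off the frozen colours as the last factors of (2.1). By uniqueness, as in (6.2), $V_l$ acts as a vertex of rank $N_l$ on the first $N_l$ colours and trivially on the rest. Hence
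$$
\xi_l=\tilde\xi_l\otimes v,
$$
with $v$ the Fock vacuum of the frozen colours.

The rank $N_l$ vertex involves at most one frozen exponent from each column. Its Fock modules remain irreducible Verma modules in the limit, so $\tilde\xi_l$ stays finite.

The form $\tilde\xi_l\otimes v$ does not depend on the order of the frozen colours. The determinant of the map from the Verma module to the Fock module is, at each level, a product of factors $Q(\lambda_a-\lambda_c)-rb-s/b$ with $a<c$ and $r,s\ge1$ [23]. If each column is ordered increasingly, none of them vanishes in the limit. So $\xi_l$ has a finite limit as a vector of the Verma module.

The pairings of $\xi_l$ with descendants are matrix elements of $V_l$ on $\xi_{l-1}$. By the fusion rule, these descend to the irreducible quotients in the limit. By induction on $l$, the limit of $\xi_l$ projects to the vector computed with irreducible modules. Thus $F$ is continuous, and Theorem 3 follows.

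The map $\tilde\xi_{l-1}\mapsto\tilde\xi_l$ takes a Verma module of $W_{N_{l-1}}$ to one of $W_{N_l}$. At the chiral level, it is the coupling between Toda theories of different rank asked for in [6].

### 6.3 Beyond tails

**$N+2$ simple punctures.** Let the long columns be $(N-1,\beta_p)$. The fusion rule, applied from both ends, gives a comb block. The channel enclosing $j$ punctures has the columns $(N-j,\beta_S)$ and $(j-2,-\beta_{\bar S})$, and two further components whose difference is free.

Marking the long columns gives $d_p=1$ and $N'=2$, and (2.9) deletes both frozen columns. By Theorem 2, this $W_N$ block is the general Virasoro comb block with $N+2$ points, times the factor in (2.10). The external Liouville momenta are $P_p=(B-N\beta_p)/2$.

**No simple punctures.** Mark three empty columns on a Liouville three-point block. Theorem 1 gives a $W_4$ block $\tilde L$ with three generic punctures $[2,1,1]$. Put one of them at infinity and form $\tilde L\,fR_2f^{-1}$, where $f$ has at each finite puncture the lowest exponent of its long column.

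As in (6.2), this lengthens those two columns by two and adds a column of height two at infinity. The result is a $W_6$ three-point block with punctures $[4,1,1]$, $[4,1,1]$ and $[2,2,1,1]$.

Sew two of these along a state with columns $(2,\beta_S)$ and $(2,-\beta_{\bar S})$. Marking the four long columns gives $d_p=2$ and $N'=2$. So the four-point block of $[4,1,1]$ punctures is a Virasoro block times $(1-q)^{E_{12}}$. By [8] it is computed by $SU(2)$ instantons with four flavours.

## 7. Discussion

The rank of the W-algebra is not an invariant of a conformal block on the sphere. Equation (4.1) changes it by the reflection at the central node of the star-shaped diagram of the punctures. The appearance of Liouville blocks inside $A_2$ Toda theory is a low-rank example, and the Regge–Okamoto symmetry is the case $N=N'=2$ with four points.

Our results are chiral, and the series are treated as formal. We have not shown that the non-chiral Toda structure constants transform by a product of $\Upsilon$ functions, as the gauge theory suggests. Theorem 2 also assumes that the final intermediate momenta are generic. We expect it to hold when they contain longer columns, but the argument of Section 5.2 does not cover that case.

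## Appendix. The algebra of complex rank

The existence of $W[\nu]$ and its coproduct are due to [17,18], and the quadratic form of the operator products to Lukyanov [19]. We give a derivation that includes the precise form of (d).

For $a_1<a_2<\cdots$, the coefficient of $\prod_i\partial^{r_i}J_{a_i}$ in (2.1) is
$$
\prod_i\binom{a_i-i-r_1-\dots-r_{i-1}}{r_i}.
$$
It is polynomial in the colours and independent of $N$. A Wick contraction sums over a colour. So in any iterated product of the $U_j$, the coefficient of a fixed monomial in the colours $\le N_0$ is polynomial in $N$ for all $N\ge N_0$.

Order the free field monomials lexicographically by their degrees in the colours $1,2,\dots$. The leading part of a normally ordered monomial $\prod_i\partial^{r_i}U_{j_i}$ is $\prod_i\partial^{r_i}(J_1\cdots J_{j_i})$. These leading parts are linearly independent, because the products $J_1\cdots J_j$ satisfy no differential relation.

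The ordered monomials span $W_N$ [19], so they form a basis. At weight $\ell$, an element is determined by its terms in the first $\ell$ colours. The expansion in this basis is triangular with leading parts independent of $N$, so the structure constants are polynomial in $N$ for large $N$.

The vertex algebra axioms, (b) and (c) hold for all large integer ranks. In each weight they are polynomial identities, so they hold for complex ranks. The operator products also hold at every $N=N_0$, since their free field coefficients are polynomial down to that value. This is (a).

In a singular term of $U_j(x)U_k(y)$, each colour occurs at most twice, and fewer than $\min(j,k)$ colours occur twice. Comparing leading parts shows that only $(\partial^rU_l\,\partial^sU_m)$ with $l\ge m$ and $m<\min(j,k)$ can appear.

If $\nu=N$ and $j>N$, the whole product vanishes in $W_N$. The monomials with $l\le N$ are independent there, so their coefficients are zero. This proves (d).
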